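\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\inn}{\sum_{\mathrm{in}}}
\newcommand{\out}{\sum_{\mathrm{out}}}

\begin{document}

\title{The spy number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game of Revolutionaries and Spies, $r$ revolutionaries move on a graph $G$ and try to gather $m$ of their number on a vertex with no spy. The spy number $\sigma(G,r,m)$ is the least number of spies that can stop them. Mitsche and Pra\l{}at found its order for random graphs of average degree $d\ge n^{1/2+\eps}$ and left the sparse case open. We determine it for all $r$, all $m$ and all $d\ge\log^2 n$, up to a factor that is $n^{o(1)}$ in general and polylogarithmic for $d\ge n^{\eps}$. For $d\ge n^\eps$ we also obtain the optimal constant in their general upper bound.
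\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Pursuit games on graphs measure how many guards a network needs against mobile intruders. In the game of Revolutionaries and Spies, attributed to Beck (see~\cite{CSW}), the intruders are dangerous only when many of them come together. First $r$ \emph{revolutionaries}, and then $s$ \emph{spies}, are placed on vertices of a graph $G$, any number to a vertex. In every round each revolutionary moves along at most one edge, and afterwards each spy does so. All positions are visible. A vertex holding at least $m$ revolutionaries is the site of a \emph{meeting}, and the revolutionaries win if some round ends with a meeting at which no spy is present. The \emph{spy number} $\sigma(G,r,m)$ is the least $s$ for which the spies can avoid this indefinitely. We always assume $r\ge m$. The revolutionaries can start with $\min\{|V(G)|,\fl{r/m}\}$ meetings, and the spies can either fill the graph or follow $r-m+1$ revolutionaries. Thus
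\begin{equation}\label{eq:trivial}
\min\{|V(G)|,\fl{r/m}\}\le\sigma(G,r,m)\le\min\{|V(G)|,r-m+1\}.
\end{equation}
Trees attain the lower bound~\cite{CSW}. Hypercubes, complete multipartite graphs and grids are treated in~\cite{BCPWZ,HS}.

\bigskip

We study the game on the random graph $G(n,p)$, in which each pair of elements of $[n]=\{1,\dots,n\}$ is an edge independently with probability $p$. The parameters $p$, $r$ and $m$ are functions of $n$, and \emph{a.a.s.}\ means with probability tending to $1$ as $n\to\infty$. Throughout,
$$
d=pn,\qquad k=r/m,\qquad \LL x=\log_{1/(1-p)}x .
$$

After initial results of Butterfield, Cranston, Puleo, West and Zamani~\cite{BCPWZ}, Mitsche and Pra\l{}at~\cite[Theorem~1.1]{MP} proved that for fixed $\eps>0$ and $p<1-\eps$, a.a.s.
\begin{equation}\label{eq:MP}
\sigma(G,r,m)\le k+2(2+\sqrt2+\eps)\LL n .
\end{equation}
Together with their lower bounds, this gives the order of the spy number for $d\ge n^{1/2+\eps}$. For $d=n^{\eta+o(1)}$ with $0<\eta<1/2$, they showed that the upper bound in~\eqref{eq:trivial} is asymptotically tight when $r-m\le n^{\min\{\eta,1-2\eta\}-\eps}$, and they posed the range from there to $n^{1-\eta}$ as open. We know of no later progress on this problem.

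We find the exponent of the spy number in the whole range. Define
\begin{equation}\label{eq:F}
F=F(n,d,k)=\min_{0\le i\le j}\ \max\left\{\frac{n}{d^{j+1}},\ d^{j},\ k\,d^{(j+i)/2},\ \frac{k^{3/2}d^{(3j-i)/2}}{\sqrt n}\right\},
\end{equation}
where $i$ and $j$ are integers. The error in our estimates is a power of
$$
\Lambda=2^L\log n,\qquad\text{where}\quad L=\lceil\log n/\log d\rceil+1 .
$$
For $d\ge\log^2n$ we have $\Lambda=n^{o(1)}$, and for $d\ge n^\eps$ we have $\Lambda=O(\log n)$. All proofs are in Section~\ref{sec:proofs}. The first result is an upper bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for $G\in G(n,p)$ with $d\ge\log^2n$, a.a.s.
$$
\sigma(G,r,m)\le\Lambda^CF .
$$
\end{theorem}

The term $j=0$ of~\eqref{eq:F} corresponds to~\eqref{eq:MP}. The other terms give a polynomial improvement whenever $n^\eps\le d\le n^{1/2-\eps}$ and $k\le n^{1-\eps}/d^{5/3}$. For example, if $d=n^{0.1}$ and $r=2m$, the bound drops from $n^{0.9+o(1)}$ to $n^{0.5+o(1)}$. The second result shows that no further polynomial improvement is possible, apart from~\eqref{eq:trivial}.

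\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for $G\in G(n,p)$ with $d\ge\log^2n$, a.a.s.
$$
\sigma(G,r,m)\ge\Lambda^{-C}\min\{n,\ r-m+1,\ F\}.
$$
\end{theorem}

\begin{corollary}\label{cor:all}
For $G\in G(n,p)$ with $d\ge\log^2n$, a.a.s.
$$
\sigma(G,r,m)=n^{o(1)}\min\{n,\ r-m+1,\ F\}.
$$
If $d\ge n^\eps$ for a fixed $\eps>0$, then $n^{o(1)}$ can be replaced by $(\log n)^{O(1)}$. If $d=n^{o(1)}$, then $F$ can be replaced by $\sqrt n+k^{5/8}n^{3/8}$.
\end{corollary}

For the last statement, note that the first two terms in~\eqref{eq:F} have geometric mean $\sqrt{n/d}$, and that the first, third and fourth, with weights $\frac12,\frac14,\frac14$, have geometric mean $k^{5/8}n^{3/8}/\sqrt d$. Conversely, for $n^{1/5}\le k\le n$ take $d^j\approx(n/k)^{5/8}$ and $d^i\approx(n/k)^{1/8}$, and for smaller $k$ use monotonicity in $k$.

For larger degrees the formula has several regimes. For instance, if $n^{1/3}\le d\le n^{2/5}$, then
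$$
F=\begin{cases}
d&\text{ if }k\le d^{1/2}\\
kd^{1/2}&\text{ if }d^{1/2}\le k\le n/d^2\\
(kd)^{3/2}n^{-1/2}&\text{ if }n/d^2\le k\le n/d^{5/3}\\
n/d&\text{ if }n/d^{5/3}\le k\le n/d\\
k&\text{ if }n/d\le k\le n.
\end{cases}
$$

Where the results of~\cite{MP} determine the spy number, they are more precise than Corollary~\ref{cor:all}. A short separate argument sharpens~\eqref{eq:MP} as well: the coefficient $2(2+\sqrt2)$ can be replaced by $\log d/\log n\le1$, and this is best possible.

\begin{theorem}\label{thm:sharp}
Fix $\eps>0$ and let $G\in G(n,p)$ with $n^\eps\le d\le(1-\eps)n$. Then a.a.s.
$$
\sigma(G,r,m)\le(1+o(1))(k+\LL d).
$$
If $m\to\infty$ and $k=\Theta(\LL d)$, then a.a.s.\ $\sigma(G,r,m)=(1+o(1))(k+\LL d)$.
\end{theorem}

We do not determine the spy number of sparse graphs up to a constant factor, and we do not treat $d<\log^2n$.

\bigskip

The game is related to Cops and Robbers. For $k=n^{o(1)}$ we have $F=n^{o(1)}\min_j\max\{n/d^{j+1},d^j\}$, which is the zigzag function found by \L{}uczak and Pra\l{}at~\cite{LP} for the cop number of $G(n,p)$. We borrow two ideas from the work on that game: dispatching randomly placed pursuers by Hall's theorem~\cite{LP,PW}, and evading them with a weighted count of those nearby~\cite{BKL,LP}. Our spies also use a local form of the strategy for trees of Cranston, Smyth and West~\cite{CSW}. Our revolutionaries enlarge unguarded groups one merger at a time, as in~\cite{MP}.

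\section{Proofs}\label{sec:proofs}

Write $V=[n]$, $V_1=[\lceil n/2\rceil]$, and $\Nn[S,j]$ for the set of vertices within distance $j$ of $S$. A walk is \emph{non-backtracking} if it never uses an edge twice in succession. We write $a\lesssim b$ if $a\le\Lambda^Cb$ for an absolute constant $C$; in particular $C^L\lesssim1$ and $L\lesssim 1$. We assume that $n$ is large. We use Chernoff's bounds~\cite[Section~2.1]{JLR}, in particular $\Prob(X\le\E X/2)\le e^{-\E X/8}$ and $\Prob(X\ge x)\le e^{-x}$ for $x\ge7\E X$, where $X$ is hypergeometric or a sum of independent indicators.

Two lemmas on $G(n,p)$ are needed for both Theorem~\ref{thm:upper} and Theorem~\ref{thm:lower}. Let $A$ be the adjacency matrix.

\begin{lemma}\label{lem:basic}
There are absolute constants $C$ and $0<c<1/2$ such that the following hold a.a.s.\ for $d\ge\log^2n$.
\begin{enumerate}
\item[(i)] Every vertex has degree at most $2d-1$ and at least $d/3$ neighbours in $V_1$.
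\item[(ii)] $\|A-p\one\one^T\|\le C\sqrt d$.
\item[(iii)] $|\Nn[T,j]|\ge c^j\min\{n,|T|d^j\}$ for all $T$ and $j$, and the diameter is $O(\log n)$.
\item[(iv)] Take a list of at most $n/d$ vertices, none appearing more than three times, and for each entry a set of at least $d/7$ of its neighbours. Then these sets contain pairwise disjoint subsets of size $b=\lceil cd\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Chernoff's bounds. Part (ii) is the known spectral bound for $d\ge\log n$; see~\cite{FO} and~\cite[Theorem~5.2]{LR}. If each vertex of $T$ has at least $d/7$ neighbours in $B$, then (ii) gives $d|T|/7\le p|T||B|+C\sqrt{d|T||B|}$, and so $|B|\ge6c\min\{n,d|T|\}$ for a suitable $c$. This gives (iv) by Hall's theorem, and the first part of (iii) by iteration. It also shows that balls of radius $\lceil\log n\rceil$ have at least $cn$ vertices, and by (ii) any two sets of that size are joined by an edge.
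\end{proof}

\begin{lemma}\label{lem:walks}
There is an absolute constant $C$ such that the following holds a.a.s.\ for $d\ge\log^2n$. For all $X,Y\subseteq V$ and $1\le\ell\le2L$, the number of edges that lie on non-backtracking walks of length at most $\ell$ from $X$ to $Y$ is at most
$$
C^\ell|X||Y|d^\ell/n+C\ell(|X|+|Y|)\log n .
$$
\end{lemma}

\begin{proof}
All walks in this proof are non-backtracking. Call a graph on $V$ \emph{tame} if its degrees are at most $2d$ and, for each $j\ge1$, it has at most $d(24d)^j$ walks of length $j$ that end where they start. We count walks step by step, giving weight $p$ to each new edge and allowing only degrees at most $2d$. A step then has total weight at most $2d+np=3d$. In a closed walk of length $j$, the first step to a previously visited vertex uses a new edge, and so has total weight at most $jp$. Closed walks of length $j$ therefore have total weight at most $j^2(3d)^j\le(12d)^j$. By Markov's inequality and Lemma~\ref{lem:basic}(i), $G$ is a.a.s.\ tame.

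Fix non-empty $X,Y$ and a tame graph $H$. We claim that
\begin{equation}\label{eq:ext}
\sum_P p^{|E(P)\setminus E(H)|}\le\mu:=C_0^\ell|X||Y|d^\ell/n
\end{equation}
for an absolute $C_0$, where $P$ runs over the walks in $K_n$ of length at most $\ell$ from $X$ to $Y$ such that $E(P)\not\subseteq E(H)$ and $H\cup P$ is tame. It suffices to treat length exactly $\ell$. Let $uv$ be the last new edge to appear in $P$, first traversed from $u$ to $v$. Choose the steps before that traversal, and let $H'$ be $H$ together with these steps. If the last traversal of $uv$ is also from $u$ to $v$, then the part of $P$ after it lies in $H'$. Choosing that part backwards from $Y$ determines $v$, so these walks contribute at most $\ell^2|X||Y|p(3d)^{\ell-1}$. Otherwise two consecutive traversals of $uv$ enclose a closed walk of $H'$ at $v$. Choosing this closed walk determines $v$, and the second traversal is forced. By tameness these walks contribute at most $\ell^3|X|dp(24d)^{\ell-2}$. This proves~\eqref{eq:ext}.

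We finish by counting sequences, as in~\cite{ET}. Let $N=\lceil e^2\mu+3(|X|+|Y|)\log n\rceil$, and take a minimal family of walks from $X$ to $Y$ covering the edges in question. Each member has an edge that belongs to no other member. If $G$ is tame and the family has at least $N$ members, then $G$ contains $N!$ sequences of $N$ walks with tame union in which every walk adds an edge. By~\eqref{eq:ext} this has probability at most $\mu^N/N!\le e^{-N}$. A union bound over $X$, $Y$ and $\ell$ shows that a.a.s.\ all these families have fewer than $N$ members, and so cover at most $\ell N$ edges.
\end{proof}

In the next two subsections we assume that $G$ has these properties.

\subsection{Proof of Theorem~\ref{thm:upper}}

Since $F\ge k$, we may assume $k\le n$. Let $(i,J)$ be a pair $(i,j)$ attaining the minimum in~\eqref{eq:F}, with first $J$ and then $i$ as small as possible. Then $J<L$. Time $t$ refers to the positions after round $t$, and we imagine that the revolutionaries stood on their initial vertices at all times $t\le0$.

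An \emph{order with lead $j$} is placed just after the revolutionaries move in round $t-j$, and brings one spy to a specified vertex at the end of round $t$.

\begin{lemma}\label{lem:orders}
With $\lesssim F$ spies one can do all of the following.
\begin{enumerate}
\item[(i)] In every round and for every $J\le j\le L$, execute $\lesssim F$ orders with lead $j$, provided that $\lesssim Fd^{j+1}/n$ of them are for any one vertex.
\item[(ii)] Keep $\lesssim F$ of the delivered spies on duty at any time, releasing the others.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $F\le s\lesssim F$ so that the two bounds in (i) are at most $s$ and $sd^{j+1}/n$. Choose $\lceil100c^{-L-1}s\log n\rceil$ \emph{posts} independently and uniformly from $V$. Let $1\le|T|\le s$. By Lemma~\ref{lem:basic}(iii), the expected number of posts in $\Nn[T,j+1]$ is at least $100\min\{s,|T|sd^{j+1}/n\}\log n$. This is at least $100|T|\log n$, since $sd^{J+1}\ge n$. By Chernoff's bound we can fix the posts so that at least half of the expected number is present for all $T$ and $j$. By Hall's theorem, the orders of one round with lead $j$ can then be matched to distinct posts within distance $j+1$.

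For every round and every $j$, a separate squad leaves a fixed depot in time to occupy all posts. The matched spies have $j+1$ moves in which to reach their targets. Unused and released spies walk back to the depot. All journeys take $O(\log n)$ rounds, so $\lesssim F$ spies suffice. At the start, the spies are placed as if this had been going on at all earlier times.
\end{proof}

If $J=0$, the spies order one spy to each meeting, and we are done. Suppose that $J\ge1$. Then $F<n/d^J$, since otherwise the pair $(\min\{i,J-1\},J-1)$ would do as well. In particular $kd^J<n$. Also $i<J$, since for $i=J-1$ the last two terms in~\eqref{eq:F} are at most $kd^J$. Put
$$
Q=\max\{d^i,kd^{2J-i}/n\}\le d^J,\qquad\delta=kQ/F .
$$
From $F\ge k\sqrt{d^JQ}$ and $F<n/d^J$ we get
\begin{equation}\label{eq:budget}
\delta\le1,\qquad\delta kd^J\le F,\qquad k^2d^{2J}/n\le F .
\end{equation}

The idea is that a crowd of revolutionaries can be escorted for as long as its movement looks like movement in a tree. Fresh spies are ordered to the places where sizeable crowds might merge. Crowds that grow only by tiny mergers grow slowly, and a sweep lasting about $1/\delta$ rounds catches them.

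\medskip

Let $M=50L^2$, and give each revolutionary weight $(M+1)/m$. A meeting has weight at least $M+1$, and the total weight is $\kappa=(M+1)k\lesssim k$. Let $\mu_t(S)$ be the weight on the set $S$ at time $t$.

Each revolutionary has a \emph{trail}: a non-backtracking walk ending at his position, stored as a list of dated arcs and empty at times $t\le0$. Suppose that he moves from $u$ to $v$ in round $t$. If the last entry is $(v,u)$, it is cancelled; this is a \emph{retreat}. Otherwise $(u,v)$ is appended with date $t$; this is an \emph{advance}. At the end of round $t$, an entry dated $t-L$ \emph{expires} and is deleted. The first vertex of the trail is its \emph{root}; the root of an empty trail is the current position. For an arc $e$, let $R_j(e)$ be the set of initial vertices of the non-backtracking walks of length at most $j$ that end with $e$.

\begin{lemma}\label{lem:trail}
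\begin{enumerate}
\item[(i)] Let $t-L\le t'\le t$, and remove from a trail at time $t$ all entries dated after $t'$. Its owner visited the end of the remaining walk during $[t'-L,t']$.
\item[(ii)] If a revolutionary advances along $e$ in round $t$ and $1\le j\le L$, then he visited $R_j(e)$ during $[t-j-L,t-j]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) All vertices of the trail at time $t'$ were visited during $[t'-L,t']$. Up to time $t'+L$ no later entry expires. So the vertex in question changes only when an entry dated at most $t'$ is cancelled, and it then becomes the tail of that entry.

(ii) Lift his walk to the universal covering tree of $G$, and let $\tilde e$ be the lifted arc. Let $t_1$ be the first round in $(t-j,t]$ in which he advances along $\tilde e$. If he does not cross this edge in $(t-j,t_1)$, then at time $t-j$ he is behind $\tilde e$ and within distance $j-1$ of its tail, hence in $R_j(e)$. Otherwise consider the last such crossing, which is in the opposite direction. Were it an advance, the closed walk in the tree that follows would cancel itself, and the step in round $t_1$ would be a retreat. So it is a retreat, and it cancels an advance along $\tilde e$ made at most $L$ rounds earlier. By the choice of $t_1$, that advance is dated in $(t-j-L,t-j]$. Just before it he was at the tail of $e$.
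\end{proof}

Define the forecasts
$$
\psi^j_t(e)=\sum_{t'=t-j-L}^{t-j}\mu_{t'}(R_j(e)),\qquad\phi_t^j(e)=\sum_{t'=t-L}^t\psi^j_{t'}(e).
$$
Both are known at time $t-j$. By Lemma~\ref{lem:trail}(ii), $\psi_t^j(e)$ bounds the weight advancing along $e$ in round $t$, and $\phi_t^j(e)$ bounds the total over the rounds $[t-L,t]$. The symbols $\inn$ and $\out$ denote sums over the arcs $e$ entering and leaving the vertex $v$ under discussion. Call $v$ a \emph{$(j,\beta)$-junction at time $t$} if $\inn\phi_t^j(e)$ is at least $1$, and is at least $\beta$ after its largest term is removed. Put $\lambda_t^j(v)=\inn\min\{1,\phi_t^j(e)\}$.

\begin{lemma}\label{lem:forecast}
There is an absolute constant $C_0$ such that the following hold at every time $t$, with $\theta_j=\Lambda^{C_0}\max\{1,kd^j/n\}$.
\begin{enumerate}
\item[(i)] For $1\le j\le J$ and $0<\beta\le1$, there are $\lesssim(k/\beta)(1+kd^{2j}/n)$ vertices that are $(j,\beta)$-junctions.
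\item[(ii)] For $1\le j\le L$ and $Z=\{v:\lambda_t^j(v)\ge\theta_j\}$, we have $\sum_{v\in Z}\lambda_t^j(v)\lesssim k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\phi_t^j(e)=\bar\mu(R_j(e))$ for a measure $\bar\mu$ on $V$ of total mass $\lesssim k$. Form independent random sets $X$ and $Y$ by including each vertex $x$ independently with probability $\min\{1,\bar\mu(x)\}$ and $\min\{1,\bar\mu(x)/\beta\}$, respectively. A set $R$ meets $X$ with probability at least $\frac12\min\{1,\bar\mu(R)\}$, and similarly for $Y$.

(i) The arcs entering a junction $v$ can be split into two classes on which $\phi_t^j$ sums to at least $1/4$ and $\beta/4$. By Lemma~\ref{lem:walks} for two single vertices, any vertex belongs to $R_j(e)$ for $\lesssim1$ of these arcs. So with probability $\gtrsim1$, the set $X$ meets $R_j(e)$ for an arc in the first class and $Y$ does so for an arc in the second. Then $v$ is an inner vertex of a non-backtracking walk of length at most $2j$ from $X$ to $Y$. Apply Lemma~\ref{lem:walks} and take expectations.

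(ii) If $e$ enters $Z$ and $X$ meets $R_j(e)$, then $e$ lies on a non-backtracking walk of length at most $j$ from $X$ to $Z$. In the same way we get $\sum_{v\in Z}\lambda_t^j(v)\lesssim k+|Z|(1+kd^j/n)$. For large $C_0$, the contribution of $|Z|$ is at most half of the left side.
\end{proof}

Divide time into \emph{epochs} of length $\tau=3J\lceil1/\delta\rceil$. At each time, a vertex is \emph{eligible} if it holds weight at least $1$ of revolutionaries who have not been swept earlier in the epoch. The spies select $\fl{\delta\kappa}+1$ eligible vertices, or all of them if there are fewer. These vertices, and the revolutionaries on them, are \emph{swept}. A vertex $v$ is \emph{served} at time $t$ if one of the following holds:
\begin{enumerate}
\item[(S1)] $\mu_{t'}(v)\ge\delta$ for some $t'\in[t-3L,t-J]$;
\item[(S2)] $v$ is a $(J,1)$-junction at time $t$;
\item[(S3)] $v$ is within distance $i$ of a vertex that is a $(J-i,\delta)$-junction at some time in $[t-J^2,t-i]$;
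\item[(S4)] $v$ is within distance $J$ of a vertex swept at some time in $[t-2J,t-J]$.
\end{enumerate}
All this is known at time $t-J$. The four rules apply to $\lesssim k/\delta$, $\lesssim k+k^2d^{2J}/n$, $\lesssim kQ/\delta$ and $\lesssim(\delta k+1)d^J$ vertices, respectively. By~\eqref{eq:budget}, $\lesssim F$ vertices are served at any time.

A vertex $v$ \emph{wakes} at time $t_0$ if $\mu_{t_0}(v)\ge\delta$ and $\mu_t(v)<\delta$ for all $t\in[t_0-2L,t_0)$. Two waking times of $v$ differ by more than $2L$. Rule (S1) gives the following.
\begin{enumerate}
\item[(W)] If $v$ is not served at time $t$ and $\mu_{t'}(v)\ge\delta$ for some $t'\in[t-3L,t]$, then $v$ woke at a time $t_0$ with $t-J<t_0\le t'$.
\end{enumerate}
When $v$ wakes at time $t_0$, it receives a \emph{parent arc}, valid until it next wakes. This is the entering arc $e$ for which $\sum_{t'=t_0}^t\psi^J_{t'}(e)$ first reaches $1$ as $t$ runs through $[t_0,t_0+J)$. In case of a tie choose any of the tied arcs, and if no arc reaches $1$ choose any entering arc. The choice can be made at time $t_0$, and it has the following property.
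\begin{enumerate}
\item[(P)] If $v$ is not served at a time $t\in[t_0,t_0+J)$, then the advances into $v$ along non-parent arcs in rounds $[t_0,t]$ have total weight less than $2$.
\end{enumerate}
Indeed, as (S2) fails, the values $\phi_t^J(e)$ for all entering arcs but one sum to less than $1$. The remaining arc is the parent arc unless its own sum up to time $t$ is less than $1$.

Finally, we \emph{flag} some trail entries when they are made. A revolutionary is \emph{covered} at time $t$ if his vertex is served at time $t$ or the last entry of his trail is flagged. His advance along $(u,v)$ in round $t$ is flagged if all of the following hold:
\begin{enumerate}
\item[(F1)] he was covered at time $t-1$;
\item[(F2)] weight at least $\delta$ moves from $u$ to $v$ in round $t$;
\item[(F3)] $v$ is served at time $t$, or $(u,v)$ is its parent arc.
\end{enumerate}

\begin{lemma}\label{lem:covered}
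At every time, the uncovered revolutionaries on any one vertex have weight less than $M$.
\end{lemma}

\begin{proof}
Suppose that a set $\Aa_0$ of weight at least $M$ is uncovered on $v_0$ at time $T$. We trace it backwards for $N=2\tau+J\le13L/\delta$ steps. We construct vertices $v_l$, sets $\Aa_0\supseteq\dots\supseteq\Aa_N$, and times $t_a^l$ for $a\in\Aa_l$, with $t_a^0=T$, such that:
\begin{itemize}
\item $a$ is uncovered on $v_l$ at time $t_a^l$, and all these times lie in one interval $[t_0,t_0+J)$, where $t_0$ is a waking time of $v_l$;
\item $1\le t_a^l-t_a^{l+1}\le J$, and $a$ moves from $v_{l+1}$ to $v_l$ in round $t_a^{l+1}+1$;
\item $\Aa_l\setminus\Aa_{l+1}$ has weight at most $3L\delta$, plus $2$ if $l<i$.
\end{itemize}
The last condition keeps all weights above $M-39L^2-2L\ge L+4$. For $l=0$ the first condition follows from (W).

Given step $l$, let $t^*=\max_at_a^l$, so that $v_l$ is not served at time $t^*$. Consider the trail of $a\in\Aa_l$ at time $t_a^l$. If it has no entry dated $t_0$ or later, then by Lemma~\ref{lem:trail}(i) $a$ visited $v_l$ during $[t_0-1-L,t_0-1]$. Such revolutionaries have weight at most $(L+1)\delta$, and we discard them. For the others, the last entry is an unflagged advance into $v_l$ dated in $[t_0,t^*]$.

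Discard those for whom this entry is not the parent arc. By (P) they have weight less than $2$, so weight at least $1$ advanced along the parent arc. If $l\ge i$, they even have weight less than $\delta$. For otherwise $v_l$ is a $(J-i,\delta)$-junction at time $t^*$. Take $a$ with $t_a^l=t^*$. Then $t_a^{l-i}\in[t^*+i,t^*+J^2]$, so (S3) serves $v_{l-i}$ at time $t_a^{l-i}$, a contradiction.

Discard also those whose last entry fails (F2); they have weight at most $J\delta$. Let $\Aa_{l+1}$ be the rest, and let $v_{l+1}$ be the tail of the parent arc. For $a\in\Aa_{l+1}$, let $t_a^{l+1}+1$ be the date of the last entry. This entry fails (F1), so $a$ is uncovered on $v_{l+1}$ at time $t_a^{l+1}$. By (F2) and (W), $v_{l+1}$ woke in $(t_a^{l+1}-J,t_a^{l+1}]$. These waking times differ by less than $2J$, so they coincide. This completes the construction.

No $a\in\Aa_N$ is swept at a time $t\in[T-N,T-J]$. Suppose that he is, on the vertex $x$, and take the largest $l$ with $t_a^l\ge t+J$. Then $l<N$, and he reaches $v_l$ in round $t_a^{l+1}+1\in(t,t+J]$. So $v_l$ is within distance $J$ of $x$. Since $t_a^l<t+2J$, rule (S4) serves $v_l$ at time $t_a^l$, a contradiction.

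The interval $[T-N,T-J]$ contains a whole epoch. Split it into $\lceil1/\delta\rceil$ blocks of length $3J$, and fix $a\in\Aa_N$. The middle third of each block contains some $t_a^l$, so all of $\Aa_N$ visits $v_l$ within $J$ consecutive times of that block. At one of these times $v_l$ holds weight at least $1$ from $\Aa_N$. It is then eligible but not swept, so more than $\delta\kappa$ other vertices are swept. Hence weight more than $\kappa$ is swept during the epoch, which is impossible.
\end{proof}

It remains to provide the covered revolutionaries with actual spies.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $W_t(e)$ be the total weight of the entries equal to $e$ in all trails at time $t$, and let $w_t(e)$ be that of the flagged ones. Let $\rho_t(v)$ be the weight of the revolutionaries with root $v$. The unflagged advances along one arc in one round have weight less than $M$. Indeed, they have weight less than $\delta$ if (F2) fails, less than $2$ by (W) and (P) if (F2) holds and (F3) fails, and less than $M$ by Lemma~\ref{lem:covered} otherwise. Thus
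\begin{equation}\label{eq:unflagged}
W_t(e)-w_t(e)\le LM .
\end{equation}
Call $v$ \emph{stocked} at time $t$ if it is served at some time in $[t-L,t]$. Put
$$
\alpha_t(v)=\Big\lceil\rho_t(v)+\inn\min\{W_t(e),2LM\}\Big\rceil
$$
if $v$ is stocked, and $\alpha_t(v)=0$ otherwise. At time $t$ the number of spies on duty at $v$ will be
$$
\nu_t(v)=\alpha_t(v)+\inn\fl{w_t(e)}-\out\fl{w_t(e)} .
$$
The total is $\sum_v\alpha_t(v)\lesssim F$.

\emph{Meetings are guarded.} If $v$ is stocked, then~\eqref{eq:unflagged} gives
$$
\nu_t(v)\ge\rho_t(v)+\inn W_t(e)-\out W_t(e)=\mu_t(v).
$$
Suppose that $v$ is not stocked. Consider a flagged entry leaving $v$ that is present at time $t$ or made in round $t+1$. By (F1), when it was made it was preceded by a flagged entry into $v$, dated in $(t-2L,t]$. By (F2) and (W), every flagged entry into $v$ with such a date is in fact dated after $t-J$, and so has not expired. By (F3) it is the parent arc $e^*$ chosen at the unique waking time in $(t-J,t]$. The trail of each covered revolutionary on $v$ likewise ends with a flagged $e^*$. So $w_t(e^*)$ is at least $\out w_t(e)$ plus the covered weight on $v$. Hence $\nu_t(v)\ge0$, and Lemma~\ref{lem:covered} gives $\nu_t(v)\ge1$ if there is a meeting on $v$. (If $v$ has no such waking time, then all these quantities are zero.)

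\emph{The spies can move.} Let $w'$ be the flagged weights after the moves of round $t+1$, before expiry. Along each arc $e$ send $\fl{w'(e)}-\fl{w_t(e)}$ spies, backwards if this number is negative. Let $\underline w$ and $\underline W$ count the entries present at time $t$ and not cancelled in round $t+1$. Let $\overline w$ count the flagged entries present at time $t$ or made in round $t+1$. Since $\underline w\le w_t,w'\le\overline w$, there are enough spies on $v$ provided that
\begin{equation}\label{eq:move}
\alpha_t(v)+\inn\fl{\underline w(e)}\ge\out\fl{\overline w(e)} .
\end{equation}
An entry counted by $\overline w$ either starts at the root of its trail, or is preceded by an entry that is not cancelled in this round. Hence $\out\overline w(e)\le\rho_t(v)+\inn\underline W(e)$. For stocked $v$ this gives~\eqref{eq:move}, because $\underline W-\fl{\underline w}\le\min\{W_t,2LM\}$ by~\eqref{eq:unflagged}. For other $v$, the previous paragraph gives $\out\overline w(e)\le\underline w(e^*)$, and~\eqref{eq:move} follows again.

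\emph{Orders make up the shortfall.} After these moves in round $t$, surplus spies are released. The number missing on $v$ is at most $\alpha_t(v)$ plus the decrease of $\out\fl{w(e)}$ caused by expiry. By (F2), this decrease is at most $2\mu_{t-L-1}(v)/\delta$, and it is zero if $\mu_{t-L-1}(v)<\delta$. So by (S1) nothing is missing unless $v$ is stocked. Lemma~\ref{lem:trail}(i) with $t'=t-L$ bounds $\rho_t(v)$, and we find that at most $1+2LM\lambda+\pi_t(v)$ spies are missing, where
$$
\lambda=\inn\min\{1,W_t(e)\},\qquad\pi_t(v)=\frac3\delta\sum_{t'=t-2L}^{t-L}\mu_{t'}(v).
$$
The following orders are placed for $v$ and time $t$:
\begin{itemize}
\item $\fl{\pi_t(v)}$ orders with lead $L$;
\item $2+\lceil2LM\theta_J\rceil$ orders with lead $J$, if $v$ is stocked at time $t$;
\item $\lceil2LM\min\{\lambda_t^j(v),\theta_{j+1}\}\rceil$ orders with lead $j$, for each $J\le j\le L$ such that $\lambda_t^j(v)\ge\theta_j$.
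\end{itemize}
They suffice, because $\lambda\le\lambda_t^j(v)$ for all $j$ and $\lambda\le2d\le\theta_{L+1}$. They number $\lesssim F$ in total, by Lemma~\ref{lem:forecast}(ii) and since $k/\delta\le F$ and $\theta_J\lesssim1$. Finally, $\theta_{j+1}\lesssim Fd^{j+1}/n$ for $j\ge J$, and $d^{L+1}\ge n$. So Lemma~\ref{lem:orders} applies, and the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\omega=\lceil\Lambda^{C_1}\rceil$, where $C_1$ is an absolute constant much larger than all constants implicit in the symbol $\lesssim$ below; those do not depend on $C_1$. Since $\sigma\ge1$, it suffices to beat
$$
s=\fl{\omega^{-5}\min\{n,r-m+1,F\}}
$$
spies when $s\ge1$. By~\eqref{eq:trivial} we may assume $k<s+1$. Put $K=\omega s$, and let $J$ be the largest integer with $Kd^J\le n$. Then $J<L$. Also $J\ge1$, since otherwise $F\le\max\{n/d,k\}\le K$. In particular $p\le1/2$.

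For the set $S$ of vertices occupied by spies, define functions $g_J,\dots,g_0\colon V\to[0,1]$ as follows. The function $g_J$ is the indicator of $\Nn[S,J]$, and
$$
g_l(z)=\min\Big\{1,\Big(\frac{24}d\sum_{u\in V_1,\ u\sim z}g_{l+1}(u)-1\Big)^+\Big\}.
$$
Think of $g_l(z)$ as the danger of being on $z$ after $l$ more rounds. By Lemma~\ref{lem:basic}(i), $g_l=1$ on $\Nn[S,l]$. Moreover,
\begin{equation}\label{eq:options}
\text{if $l<J$ and $g_l(z)<1$, then $g_{l+1}<\tfrac12$ on at least $d/6$ neighbours of $z$ in $V_1$.}
\end{equation}
One move of the spies raises the danger appreciably in only a few places.

\begin{lemma}\label{lem:danger}
Suppose that the spies move from $S$ to $S'$, and let $g'_l$ be the new functions. For $1\le l\le J$, the set $\Delta_l=\{z:g'_{l-1}(z)>g_l(z)+1/(2J)\}$ has size $\lesssim s/d^{J-l+1}$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of vertices outside $\Nn[S',J-1]$ with more than $d/24$ neighbours in $\Nn[S',J]$. Each of the corresponding edges ends a non-backtracking walk of length at most $J+1$ from $S'$ to $\Delta$. By Lemma~\ref{lem:walks},
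$$
d|\Delta|/48\le C^{J+1}s|\Delta|d^{J+1}/n+C(J+1)(s+|\Delta|)\log n .
$$
Since $sd^J/n\le1/\omega$ and $L\log n=o(d)$, we get $|\Delta|\lesssim s/d$.

Put $D_l=(g'_{l-1}-g_l)^+$. As $\Nn[S',J-1]\subseteq\Nn[S,J]$, we have $D_J\le\one_\Delta$. For $l<J$, the recursion gives $D_l\le(24/d)AD_{l+1}$. So $D_l\le24^h(A/d)^h\one_\Delta$ with $h=J-l$. Writing $A'=A-p\one\one^T$, we have
$$
(A/d)^h\one_\Delta=(A'/d)^h\one_\Delta+\sum_{j<h}(A/d)^{h-1-j}\,\frac{\one\one^T}n\,(A'/d)^j\one_\Delta .
$$
Every entry of the sum is at most $J2^h\sqrt{|\Delta|/n}\lesssim\omega^{-1/2}$ in absolute value. Therefore $24^h(A'/d)^h\one_\Delta>1/(4J)$ on $\Delta_l$. By Lemma~\ref{lem:basic}(ii), $|\Delta_l|\le16J^2(24C)^{2h}d^{-h}|\Delta|$.
\end{proof}

The revolutionaries will move in \emph{groups}. A group is \emph{alive} if $g_0<1$ on its vertex after the spies' move; in particular no spy is there. So an alive group of size at least $m$ wins. We work with at most $K$ alive groups, at most three on any vertex, and abandon those that die. By~\eqref{eq:options} and Lemma~\ref{lem:basic}(iv), any collection of them can move to distinct vertices with $g_1<1/2$. We call this \emph{evading}. An evading group dies only if it lands in $\Delta_1$.

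Fix a set $P$ of $K$ vertices such that every ball of radius $J$ contains $\lesssim1$ of them. A random set has this property, as $K(2d)^J\le2^Jn$. By Lemma~\ref{lem:danger} with $S'=S$, we have $g_0\le1/2$ outside $\Nn[S,J]\cup\bigcup_l\Delta_l$. Consequently,
\begin{equation}\label{eq:park}
\text{wherever the spies are, $g_0<1$ on at least $3K/4$ vertices of $P$.}
\end{equation}

To merge groups, we designate $x$ \emph{collectors} and $y$ \emph{recruits}, all alive and on distinct vertices, where $1\le x\le y$ and $x+y\le K$. Let $X$ and $Y$ be the sets that they occupy. Let $\rho\in\{J,J+1\}$, and put
$$
q_X=b^{J-1},\qquad q_Y=\min\{b^{\rho-1},\fl{n/(Kd)}\}.
$$
A \emph{forest} consists of $q_X$ non-backtracking walks $u_0,\dots,u_{\rho-1}$ from each vertex of $X$ and $q_Y$ from each vertex of $Y$, such that:
\begin{itemize}
\item $u_l\in V_1$ and $g_l(u_l)<1/2$ for $l\ge1$;
\item the ends of all the walks are distinct and lie outside $\Nn[S,J-1]$;
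\item walks with different starts are on different vertices after equally many steps;
\item if $\rho=J+1$, all walks from the same vertex of $X$ have the same first step.
\end{itemize}
A forest exists: apply~\eqref{eq:options} and Lemma~\ref{lem:basic}(iv) level by level, and delete superfluous walks. A \emph{rendezvous} is a walk of the forest from $X$ and one from $Y$, both extended by one edge to a common \emph{target} $z\notin V_1\cup X\cup Y\cup\Nn[S,J]$. A \emph{plan} is a family of rendezvous in one forest with distinct targets and distinct collector--recruit pairs. The next lemma is the only further property of $G$ that we need.

\begin{lemma}\label{lem:plan}
A.a.s.\ the following holds for all $S$, $X$, $Y$, $\rho$ as above and all integers $y\le R\le xy$. If
$$
\mu:=xyq_Xq_Yd^2/n\ge\omega^{1/4}\max\{K,R\},
$$
then there is a plan of at least $R/4$ rendezvous in which each collector appears at most $\lceil R/x\rceil$ times and each recruit at most $\lceil R/y\rceil$ times.
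\end{lemma}

\begin{proof}
Fix $S,X,Y,\rho,R$. Expose the pairs inside $V_1\cup X\cup Y$, and, by breadth-first search, the pairs meeting $\Nn[S,J-1]$. This determines $\Nn[S,J]$ and all $g_l$ on $V_1\cup X\cup Y$, and hence all forests. In the situations covered by the lemma there is a forest, and $|\Nn[S,J]|\le s(2d)^J\le n/10$. Condition on an outcome with these two properties, and fix a forest. There are at least $n/3$ possible targets, and the pairs joining them to the ends of the walks are unexposed.

Examine the possible targets in turn. While the plan has fewer than $R/4$ members, fewer than a quarter of the collectors and fewer than a quarter of the recruits have reached their limits, and fewer than $xy/4$ pairs have been used. So at least $xy/4$ pairs are available. There are at most $2/p$ ends. Hence, with probability at least
$$
\tfrac14xyq_Xq_Yp^2(1-p)^{2/p}\ge\mu/(64n),
$$
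the next target is adjacent to exactly two ends, and they belong to an available pair. By Chernoff's bound the process fails with probability at most $e^{-\mu/2000}$. There are only $n^{O(K)}$ choices of $S,X,Y,\rho,R$.
\end{proof}

Put $Q(x)=\min_{0\le i\le J}\max\{d^i,xd^{2J-i}/n\}$.

\begin{lemma}\label{lem:merge}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $y\ge K/4$, $x\le K/\omega$ and $xd^J\ge\omega K$;
\item[(ii)] $d^{2J}\le\omega n$ and $yQ(x)\ge\omega^2K$.
\end{enumerate}
Then within $J+1$ rounds the revolutionaries can make $\gtrsim x$ collectors each merge with a recruit of its own, the merged groups being alive. In each round $\lesssim s/d^J$ groups die.
\end{lemma}

\begin{proof}
We will repeatedly discard rendezvous from a plan $H$. Groups that still have a rendezvous follow their walks, and all other groups evade. After each move of the spies we discard every rendezvous for which a vertex $u_l$ of one of its walks, $l\ge1$ steps from the start of that round, lies in $\Delta_l$. Thus the danger of a vertex on a surviving walk starts below $1/2$ and rises at most $J$ times, by at most $1/(2J)$ each time. It follows that groups die only in $\Delta_1$, which gives the last statement. There are at most three groups on a vertex: a collector and a recruit following their walks, and an evading group. Since targets are distinct, a round that starts with walks of length $j$ costs at most
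\begin{equation}\label{eq:loss}
\sum_{l\le\min\{j,J\}}|\Delta_l|(2d)^{j-l}\lesssim s/d^{J-j+1}
\end{equation}
rendezvous.

\emph{Finding a plan.} In case (ii), $xd^{2J}/n\ge Q(x)\ge\omega^2$. Apply Lemma~\ref{lem:plan} with $\rho=J$ and $R=\lceil xyd^{2J}/(\omega n)\rceil$; here $\mu\gtrsim xyd^{2J}/n\ge\omega^2K$. In case (i), take $R=y$. If $xd^{2J}\ge\sqrt\omega\,n$, use $\rho=J$, for which $\mu\gtrsim\sqrt\omega K$.

Otherwise use $\rho=J+1$. Then $q_Y\gtrsim n/(Kd)$ by the maximality of $J$, so $\mu\gtrsim xd^J\ge\omega K$. Each group has only one first step in this plan, and we play that step. Let $S'$ be the new position of the spies. Besides the losses~\eqref{eq:loss}, we discard the targets $z\in\Nn[S',J]$. The vertex before $z$ on the collector's walk is outside $\Nn[S,J]\supseteq\Nn[S',J-1]$. So the rest of this walk, followed by a shortest path from $z$ to $S'$, is non-backtracking and has length at most $2J$. By Lemma~\ref{lem:walks} there are $\lesssim x+s+xsd^{2J}/n\lesssim K/\sqrt\omega$ such targets. In all cases we now have a plan $H$ with walks of length $J$ and $|H|\ge R/8$.

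\emph{Choosing the moves.} Each of the next $J$ rounds begins with two \emph{selections}, first for the set $W$ of collectors and then for the set $W$ of recruits. (Thus $|W|$ always means $x$ or $y$.) A selection keeps rendezvous with only one first step for each member of $W$, and replaces the parameter $R$ by
$$
R'=\max\{R/d,\min\{R,|W|\}\}.
$$
We maintain that $|H|\gtrsim R$, and that after $h$ selections every member of either side $W$ is in at most $D_W=8^{h+1}\max\{\log n,R/|W|\}$ rendezvous.

If $R\ge d|W|$, each member of $W$ divides its rendezvous into $N=\lceil3d\rceil$ blocks, possibly empty, each with a common first step and of size at most $\lceil D_W/d\rceil$. The first time that $R<d|W|$, it uses $N=\lceil D_W\rceil$ blocks of size at most one instead; later selections for this side change neither $H$ nor $R$. Each member keeps one uniformly random block, independently of the others. A rendezvous survives with probability $1/N\le R'/R$. Those of a fixed member of the opposite side survive independently, because pairs are distinct. By Chernoff's bound, the new limits hold with probability at least $1-n^{-7}$. So some outcome respects them and keeps at least $|H|/(2N)$ rendezvous. The ratio $|H|/R$ thereby drops by a factor of at most $8$, except that once for each side it drops by a factor $\lesssim1$.

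\emph{The spies destroy at most half of $H$ in each round.} Let $R_i$ be the parameter after the selections of the $i$th of these rounds, and let $R_0$ be its initial value. By~\eqref{eq:loss} the loss in that round is $\lesssim s/d^i$, so it suffices to show that $R_id^i\ge K/4$. We have $R_i\ge R_0/d^{2i}$. If $R_i\ge y$, then $R_id^i\ge\max\{yd^i,R_0/d^i\}$, and this also holds for $i=0$. It is at least $y\ge K/4$ in case (i), and at least $yQ(x)/\omega\ge K$ in case (ii). If $R_i<y$, then the selection for the recruits did not change the parameter, so $R_id^i\ge R_{i-1}d^{i-1}$ and we use induction.

At the end $|H|\gtrsim R_J\ge x$. For each remaining rendezvous, both groups are alive on its target, and they merge.
\end{proof}

We can now assemble the strategy. Before each application of Lemma~\ref{lem:merge} except the first, all groups evade once, so that they stand on distinct vertices.

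\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $d^J\ge\omega K$. Then $|\Delta_1|\lesssim s/d^J$ forces $\Delta_1=\emptyset$, so no group ever dies. Place $K$ revolutionaries on $P$, and use~\eqref{eq:park} to choose an alive one as the only collector. While the collector has fewer than $m$ members, there are at least $r-m+1\ge K$ other revolutionaries. Let $K$ of them walk to $P$ while the collector evades. By~\eqref{eq:park} we get $\lceil K/2\rceil$ recruits, and Lemma~\ref{lem:merge}(i) with $x=1$ enlarges the collector. Repeating this, the revolutionaries win.

Now suppose that $d^J<\omega K$, so that $d^{2J}\le\omega n$. Since $n/d^{J+1}<K$ and $F\ge\omega^4K$, the terms $j=J$ of~\eqref{eq:F} show that
\begin{equation}\label{eq:large}
k^2d^JQ(k)\ge\omega^8K^2 .
\end{equation}
As $k\le K$, we have $Q(k)\le d^J$. Hence $kd^J\ge\omega^4K$ and $k\ge\omega^3$.

We describe a \emph{stage from $N$ to $x$}. It starts with $N\le K$ alive groups of size at least $a$. We assume that $x\le N/8$, that $NK\le2^{16}x^2d^J$, and that the hypothesis of Lemma~\ref{lem:merge} holds for $\lceil N/2\rceil$ recruits and any number of collectors between $x/4$ and $x$. Designate $x$ collectors, and call a collector \emph{finished} once it has absorbed $\fl{N/(4x)}$ recruits. As long as at least $x/4$ alive collectors are unfinished, apply Lemma~\ref{lem:merge} to them. There are at most $N/4$ mergers in total, so this takes $\lesssim N/x$ rounds. The number of deaths is $\lesssim Ns/(xd^J)\lesssim x/\omega$, which is less than $x/4$. In particular, $\lceil N/2\rceil$ recruits are always available. The stage ends with at least $x/2$ alive groups of size at least $Na/(4x)$.

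Start with $K$ groups of size $\fl{r/K}\ge r/(2K)$ on $P$. By~\eqref{eq:park}, at least $\lceil K/2\rceil$ of them are alive. Put $x_2=\fl{k/128}$, so that $k/256\le x_2\le K/\omega$. If $k^2d^J\ge K^2$, then Lemma~\ref{lem:merge}(i) permits a stage from $\lceil K/2\rceil$ to $x_2$. It produces an alive group of size at least $r/(16x_2)\ge m$.

If $k^2d^J<K^2$, then~\eqref{eq:large} gives $Q(k)\ge\omega^8$, and therefore
$$
Q(k)\le kd^{2J}/n\le kd^J/K\le d^{J/2}.
$$
Put $x_1=\fl{k^2d^J/(\omega K)}$. These inequalities and~\eqref{eq:large} give
$$
\omega^6k\le x_1\le K/\omega,\qquad x_1Q(k)\ge\omega^6K,\qquad x_1^2d^J\ge K^2 .
$$
So Lemma~\ref{lem:merge}(i) permits a stage from $\lceil K/2\rceil$ to $x_1$, producing groups of size at least $r/(16x_1)$. Since $x_1K\le k^2d^J$ and $Q(x)\ge Q(k)/1024$ for $x\ge x_2/4$, Lemma~\ref{lem:merge}(ii) then permits a stage from $\lceil x_1/2\rceil$ to $x_2$. This produces an alive group of size at least $r/(128x_2)\ge m$, and the revolutionaries win.
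\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Put $\gamma=\LL d$, so that $(1-p)^\gamma=1/d$ and $\gamma=\Theta(p^{-1}\log n)$. For $k/\gamma\to\infty$ the upper bound follows from~\eqref{eq:MP}. By passing to subsequences, we may therefore assume that $k=O(\gamma)$. Fix $0<\xi<1/10$, and put $f=\lceil(1+3\xi)\gamma\rceil$ and $s=\fl k+f$. A \emph{hole} is a pair of disjoint vertex sets with no edge between them.

\begin{lemma}\label{lem:holes}
A.a.s.\ there is no hole $(U,T)$ with $U\subseteq[2s]$ and $|T|\ge\xi\gamma$ such that either
\begin{enumerate}
\item[(i)] $T\subseteq[2s]$ and $|U|\ge\xi\gamma$, or
\item[(ii)] $|U|\ge(1+\xi)\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of holes of type (i) is at most $16^sd^{-\xi^2\gamma}=o(1)$. For (ii) we may take $|T|=t=\lceil\xi\gamma\rceil$. Since $en/t\le d$, the expected number is at most $4^sd^td^{-(1+\xi)t}=o(1)$.
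\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
As in~\cite{BCPWZ,MP}, the spies move according to Hall's theorem. Let $Z$ be a largest set with $|Z|\le2\xi\gamma$ and $|\Nn[Z,1]\cap[f]|\le|Z|$. By Lemma~\ref{lem:holes}(ii), $|Z|<\xi\gamma$. By maximality, every non-empty $T\subseteq V\setminus Z$ with $|T|<\xi\gamma$ satisfies
\begin{equation}\label{eq:small}
|\Nn[T,1]\cap([f]\setminus Z)|>|T| .
\end{equation}
Station one spy permanently on each vertex of $Z$. Let $M_t$ be the set of meetings outside $Z$ at time $t$. Another $s$ spies occupy the $s$-element set $S_t$ that consists of $M_t$ and the lowest-numbered vertices outside $Z\cup M_t$. Then $[f]\setminus Z\subseteq S_t$ and $S_t\setminus M_t\subseteq[2s]$.

If the spies cannot move from $S_t$ to $S_{t+1}$, then Hall's theorem gives a hole $(U,T)$ with $U\subseteq S_t$, $T\subseteq S_{t+1}$ and $|U|+|T|>s$. No revolutionary moves from $U$ to $T$, so $|U\cap M_t|+|T\cap M_{t+1}|\le\fl k$. Hence $|U\setminus M_t|+|T\setminus M_{t+1}|>f$. By symmetry, assume that the first term is the larger. Lemma~\ref{lem:holes}(i) shows that the second is less than $\xi\gamma$, so the first exceeds $(1+\xi)\gamma$. Now Lemma~\ref{lem:holes}(ii) gives $|T|<\xi\gamma$, and~\eqref{eq:small} gives $|U|<s-|T|$, a contradiction. So $k+(1+4\xi)\gamma+1$ spies win.

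Now let $m\to\infty$ and $k=\Theta(\gamma)$. Fix a large integer $B$, and put $R=[B\fl k]$. Let $|U|\le(1-\xi)\gamma$, and let $R'\subseteq R\setminus U$ with $|R'|\ge\xi\gamma$. A vertex outside $R\cup U$ has no neighbour in $U$ and at least $B+1$ neighbours in $R'$ with probability at least $(1-o(1))d^{\xi-1}$. The number of such vertices is binomial with mean at least $d^\xi/(2p)\gg\gamma\log n$. There are $\exp(O(\gamma\log n))$ choices of $U$ and $R'$, so a.a.s.\ there are always more than $k$ such vertices.

Place $\fl{m/B}$ revolutionaries on each vertex of $R$, and the rest anywhere. Any $B+1$ of these groups can form a meeting. Suppose that there are fewer than $(1-\xi)(k+\gamma)-1$ spies. Let $U$ be the set of positions of $\fl{(1-\xi)\gamma}$ of them, or of all of them if there are fewer. While at least $\xi\gamma$ groups on $R\setminus U$ are unassigned, assign $B+1$ of them to a new common neighbour outside $\Nn[U,1]$. For large $B$, this creates at least $(B\fl k-\gamma)/(B+1)\ge(1-\xi)k$ meetings in the first round. The chosen spies cannot reach any of them, and the others are too few. Since $\xi$ was arbitrary, the theorem follows.
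\end{proof}

\end{document}
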